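# Exact resonances do not thermalize the Fermi–Pasta–Ulam chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic Fermi–Pasta–Ulam (FPU) chain with any number $N$ of masses and any analytic spring potential. It has been proposed that, for $N=16,32,64$, six-wave resonances produce equipartition in a time $\epsilon^{-8}$, however small the amplitude $\epsilon$ is. We prove that this law fails as $\epsilon\to0$ and that resonances of higher order cannot repair it. The harmonic energy has $d=\varphi(2N)/2$ Galois conjugates, and every exact resonance conserves all of them. Every small solution of the full equations nearly conserves them for a time $\exp(c\,\epsilon^{-2/d})$. No other linear combination of the actions has this property for all potentials. It follows that energy placed in the long waves stays there for exponentially long times, for every $N$. We also treat long chains, with a threshold polynomial in $N$, and lattices of higher dimension.

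## 1. Introduction

The FPU chain is a ring or segment of equal masses joined by weakly nonlinear springs. Its inventors excited the longest wave and expected the energy to be shared among all the modes. They found instead that it remained in a small packet [1]. The lifetime of this packet has been debated ever since.

Onorato, Vozella, Proment and Lvov [2] approached the question through exact wave resonances. For periodic $\alpha$-chains with $N=16,32,64$ they found a connected network of resonant sextuplets. From it they predicted equipartition at times of order $\epsilon^{-8}$, with no threshold in $\epsilon$. Resonances for general $N$, including quintets when $3\mid N$, were constructed in [3], and quadratic invariants of the five-wave equations were studied in [4].

Recently Lin, Zhang and Zhao [5] observed that the sextuplets of [2] conserve the energy of each pair of modes $\pm k$. Their simulations show that the six-wave kinetics stops short of equipartition. This leaves open what resonances of all orders can do for general $N$, and what can be proved about the true dynamics.

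We answer the first question completely and, for the second, prove an exponential lower bound on the equipartition time. The frequencies are algebraic integers, so a resonance relation remains true after Galois conjugation. This produces explicit invariants (Section 3), which the full dynamics respects for exponentially long times (Section 4). One of them is a positive quantity that confines the energy to the long waves (Section 5). The results hold for all small initial data and require neither random phases nor nondegeneracy of the nonlinearity.

## 2. The Model

The Hamiltonian is
$$H=\sum_{l=0}^{N-1}\Big(\frac{p_l^2}{2}+V(q_{l+1}-q_l)\Big),\qquad V(y)=\frac{y^2}{2}+\sum_{n\ge3}v_ny^n,$$
with $q_N=q_0$ and $N\ge4$. Since $V$ is analytic, we can choose the unit of length so that $|v_n|\le1$. The $\alpha$-chain with $\alpha=1$ is $V=y^2/2+y^3/3$. The centre of mass decouples and is ignored.

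### 2.1 Normal modes

Wavenumbers are $k=1,\dots,N-1$, taken modulo $N$, and $|k|=\min(k,N-k)$. Put $Q_k=N^{-1}\sum_l q_le^{-2\pi{\rm i}kl/N}$, define $P_k$ in the same way, and set
$$\omega_k=2\sin\frac{\pi k}{N},\qquad a_k=\frac{\omega_kQ_k+{\rm i}P_k}{\sqrt{2\omega_k}},\qquad I_k=|a_k|^2,\qquad E_k=\omega_kI_k .$$
Note that $4|k|/N\le\omega_k\le2\pi|k|/N$. The small parameter is that of [2], namely $\epsilon^2=\sum_kE_k(0)$. In particular $|a_k(0)|\le\sqrt N\epsilon/2$.

The equations of motion are ${\rm i}\dot a_k=\partial h/\partial\bar a_k$, where $h=H/N=h_2+f$ and
$$h_2=\sum_kE_k,\qquad f=\frac1N\sum_l\sum_{n\ge3}v_ny_l^n,\qquad y_l=\sum_k\big(c_ke^{2\pi{\rm i}kl/N}a_k+\text{c.c.}\big).\tag{1}$$
Here $|c_k|=\sqrt{\omega_k/2}\in(0,1]$.

A monomial $M=a^\mu\bar a^\nu$ of degree $n$ is said to have *order* $n-2$. We write $m=\mu-\nu$ and $|m|=\sum|m_k|$. All the series below are real and conserve momentum, meaning that their monomials satisfy $\sum km_k\equiv0\pmod N$. With the Poisson bracket for which $\dot F=\{F,h\}$,
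$$\Big\{\sum_kg_kI_k,\;M\Big\}={\rm i}\,(g\cdot m)\,M.\tag{2}$$
The monomial is *resonant* if $\omega\cdot m=0$. No cubic monomial is resonant, because $\omega_{k+k'}<\omega_k+\omega_{k'}$.

### 2.2 Removal of the non-resonant interactions

For $F=\sum F_{\mu\nu}a^\mu\bar a^\nu$ define
$$|F|_\rho=\sum n\,|F_{\mu\nu}|\,\rho^{\,n-2}.$$
If all terms of $F$ have order at least $s$, then $|F|_{\rho'}\le(\rho'/\rho)^s|F|_\rho$ for $\rho'\le\rho$. From (1),
$$|f|_\rho\le\sum_{n\ge3}n(2N)^n\rho^{n-2}\le64N^3\rho\qquad\text{for }\rho\le1/(4N).\tag{3}$$

For $0<\theta\le1$ and an integer $K\ge1$, set $w(k)=\min(|k|,K)$ and $\|a\|_\theta=\max_k\theta^{-w(k)}|a_k|$. We write $\|a\|$ when $\theta=1$; other values of $\theta$ are needed only in Section 6.

The weight $w$ is even and subadditive modulo $N$. By momentum conservation, the weight of any factor of a monomial is therefore at most the total weight of the other factors. Hence
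$$|\partial F/\partial\bar a_k|\le\theta^{w(k)}\,u\,|F|_u\qquad\text{if }\|a\|_\theta\le u.\tag{4}$$

The next statement is a version of the averaging scheme of Neishtadt and Pöschel [6,7]. We prove it because we need its constants.

**Proposition 1.** *Let $r\ge1$ be an integer and $\delta>0$. Let $f$ be any series of order at least $1$ with $|f|_\rho\le\eta\le\delta/(64r)$. Denote by $f^\flat$ the sum of its monomials that have order at most $r$ and $|\omega\cdot m|\ge\delta$. There is a canonical map $\Phi$, defined for $\|a\|<\rho/e$, such that*
$$(h_2+f)\circ\Phi=h_2+Z+R,\qquad |Z|_{\rho/e}+|R|_{\rho/e}\le\eta .$$
*The monomials of $Z$ have order between $1$ and $r$ and satisfy $|\omega\cdot m|<\delta$. Those of $R$ have order greater than $r$. If $u=\|a\|_\theta\le\rho/(2e)$, then*
$$\|\Phi^{\pm1}(a)-a\|_\theta\le22\,\frac{|f^\flat|_\rho}{\delta}\,\frac{u^2}{\rho}\le\frac{u^2}{\rho}.\tag{5}$$

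*Proof.* Orders add under the bracket. If $F$ and $\chi$ are homogeneous and $\{F,\chi\}$ has order $s$, then $|\{F,\chi\}|_\rho\le(s+2)|F|_\rho|\chi|_\rho$. Put $L=\{\cdot,\chi\}$ and $\sigma=1/r$. Expanding into homogeneous parts and using $x^l/l!\le e^x$, we get
$$\frac{|L^lF|_{\rho e^{-\sigma}}}{l!}\le|F|_\rho|\chi|_\rho^l\,\sup_s\frac{(s+2)^le^{-\sigma s}}{l!}\le8\,|F|_\rho\Big(\frac{|\chi|_\rho}{\sigma}\Big)^l.\tag{6}$$

Let $\rho_i=\rho e^{-i\sigma}$ and $f_0=f$. Suppose that $|f_i|_{\rho_i}\le\eta$, and put $\beta_i=|f_i^\flat|_{\rho_i}$. By (2) we can solve $\{h_2,\chi_i\}=-f_i^\flat$, with $|\chi_i|_{\rho_i}\le\beta_i/\delta\le\sigma/64$. By (4), the time-one flow $\phi_i$ of $\chi_i$ maps the polydisc of radius $\rho_{i+1}$ into that of radius $\rho_i$. It transforms $h_2+f_i$ into $h_2+f_{i+1}$, where
$$f_{i+1}=f_i-f_i^\flat+g_i,\qquad g_i=\sum_{l\ge1}\Big(\frac{L^lf_i}{l!}-\frac{L^lf_i^\flat}{(l+1)!}\Big),\qquad L=\{\cdot,\chi_i\}.$$
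By (6), $|g_i|_{\rho_{i+1}}\le32\,\eta r\beta_i/\delta\le\beta_i/2$. Therefore $\beta_{i+1}\le\beta_i/2$ and $|f_{i+1}|_{\rho_{i+1}}\le\eta$.

By induction $f_i^\flat$ has order at least $i+1$, so $f_r^\flat=0$. We take $\Phi=\phi_0\circ\dots\circ\phi_{r-1}$.

Finally, $\sum_i|\chi_i|_{\rho_i}\le2\beta_0/\delta\le1/32$. By (4), the $\theta$-norm stays below $2u$ along all these flows, forward or backward. Since $|\chi_i|_{2u}\le(2eu/\rho)|\chi_i|_{\rho_i}$, the total displacement is at most $2u\cdot(2eu/\rho)\cdot2\beta_0/\delta$. This gives (5). ∎

## 3. Exact resonances of all orders and their invariants

Let $J$ be the set of integers $1\le j<N$ coprime to $2N$. It has $d=\varphi(2N)/2$ elements, where $\varphi$ is Euler's function, and $\sqrt N/2\le d\le N/2$. For $j\in J$ define
$$\gamma^{(j)}_k=2\sin\frac{\pi jk}{N},\qquad G_j=\sum_{k=1}^{N-1}\gamma_k^{(j)}I_k .$$
We call the $G_j$ the *conjugate energies*. The first one, $G_1$, is the harmonic energy $h_2$.

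**Lemma 2.** *Let $m\in\mathbb Z^{N-1}$.*

*(a) If $\omega\cdot m=0$, then $\gamma^{(j)}\cdot m=0$ for all $j\in J$.*

*(b) If $\omega\cdot m\ne0$, then $|\omega\cdot m|\ge(2|m|)^{1-d}$.*

*(c) A quantity $\sum g_kI_k$ commutes with all resonant, momentum-conserving monomials if and only if it is a linear combination of the $G_j$.*

*Proof.* With $\zeta=e^{{\rm i}\pi/N}$, the number
$$\xi={\rm i}\,\omega\cdot m=\sum_km_k(\zeta^k-\zeta^{-k})$$
is an algebraic integer of $\mathbb Q(\zeta)$. The automorphisms of this field are $\zeta\mapsto\zeta^{\pm j}$ with $j\in J$, and they send $\xi$ to $\pm{\rm i}\,\gamma^{(j)}\cdot m$. This proves (a).

If $\xi\ne0$, its norm $\prod_j(\gamma^{(j)}\cdot m)^2$ is a positive integer. Since $|\gamma^{(j)}\cdot m|\le2|m|$, we obtain (b).

For (c), let $\Lambda$ be the lattice of integer solutions of $\omega\cdot m=0$. The purely imaginary elements of $\mathbb Q(\zeta)$ form a $\mathbb Q$-space of dimension $d$. Hence $\Lambda$ has rank at least $N-1-d$. The $d$ vectors $\gamma^{(j)}$ are nonzero, mutually orthogonal and orthogonal to $\Lambda$, so they span $\Lambda^\perp$. The momentum condition changes nothing, because $Nm$ satisfies it for every $m\in\Lambda$. Now use (2). ∎

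Two cases deserve mention.

*$N$ prime or a power of two.* Here $J$ consists of all odd $j<N$, and orthogonality of the sines gives
$$I_k+I_{-k}=\frac1N\sum_{j\in J}\gamma^{(j)}_kG_j.\tag{7}$$
Resonances of every order thus conserve each pair energy $\mathcal E_k=E_k+E_{-k}$. This reflects the rational independence of the distinct frequencies for such $N$, which goes back to Hemmer [8].

*$N$ not divisible by three.* The formula $\sin3x=3\sin x-4\sin^3x$ gives
$$3G_1-G_3=\sum_k\omega_k^2E_k.$$
The resonant dynamics therefore has an enstrophy.

## 4. Estimation of the equipartition time scale

We now return to the full equations of motion. The following is our main result.

**Theorem 3.** *There are absolute constants $c>0$ and $C>1$ with the following property. For every $N$, every potential as in Section 2 and every initial condition with $\epsilon\le C^{-d}$,*
$$|G_j(t)-G_j(0)|\le C^d\epsilon^3\qquad\text{for all }j\in J\text{ and }|t|\le\exp\big(c\,\epsilon^{-2/d}\big).\tag{8}$$

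*Proof.* We write $\Gamma$ for any quantity bounded by the $d$-th power of an absolute constant. Since $N\le4d^2$, this includes fixed powers of $N$. The constant $C$ is chosen last, so that $\Gamma\epsilon$ is small wherever needed.

*First transformation.* Apply Proposition 1 with $r=2$, $\delta=8^{1-d}$ and radius $\rho_0=2^{-13}N^{-3}\delta$. Its hypothesis holds by (3). By Lemma 2(b), all non-resonant terms of degree three and four are removed. The new perturbation $f'$ has no cubic terms, and its non-resonant part $f''$ has order at least $3$. Hence there is $\Gamma_0$, of type $\Gamma$, such that
$$|f'|_\rho\le\Gamma_0\rho^2,\qquad|f''|_\rho\le\Gamma_0\rho^3\qquad(\rho\le\rho_0/e).$$

*Second transformation.* Choose
$$\rho=8\sqrt N\epsilon,\qquad\eta=\Gamma_0\rho^2,\qquad r=\Big\lfloor\tfrac16(11\eta)^{-1/d}\Big\rfloor,\qquad\delta=(6r)^{1-d}.$$
Then $r\ge1$, $r\ge c\,\epsilon^{-2/d}$ and $\eta\le\delta/(64r)$. A monomial of order at most $r$ has $|m|\le3r$. By Lemma 2(b), it is either resonant or has $|\omega\cdot m|\ge\delta$.

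Proposition 1, applied to $f'$, now gives variables $b$ in which the Hamiltonian is $h_2+Z+R$. Here $Z$ is exactly resonant and $|R|_{\rho/e^2}\le e^{-r}\eta$.

In this second step $|(f')^\flat|_\rho\le\eta\rho$, so the displacement in (5) is at most $u^2$. In the first step it is at most $u^2/\rho_0$. As long as $h_2(b)\le4\epsilon^2$ we have $\|b\|\le\sqrt N\epsilon\le\rho/e^2$, and consequently
$$\|a-b\|\le\Gamma\epsilon^2,\qquad|G_j(a)-G_j(b)|\le\Gamma\epsilon^3.\tag{9}$$
The same bounds hold at $t=0$, by (5) for the inverse maps. In particular $h_2(b(0))\le2\epsilon^2$.

*Drift.* By Lemma 2(a), $\{G_j,h_2+Z\}=0$. While $h_2(b)\le4\epsilon^2$, equation (2) therefore gives
$$\Big|\frac{d}{dt}G_j(b)\Big|\le2\|b\|^2\,|R|_{\|b\|}\le\Gamma\epsilon^4e^{-r}.$$
Taking $j=1$ shows that $h_2(b)$ stays below $4\epsilon^2$ for $|t|\le e^r$. Integrating over this interval and using (9) proves (8). ∎

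**Corollary 4.** *If $N$ is prime or a power of two, then $|\mathcal E_k(t)-\mathcal E_k(0)|\le2C^d\epsilon^3$ for every $k$, over the times in (8).*

This follows at once from (7), and it settles the case considered in [2]. There, thermalization is measured by the entropy
$$s=\sum_kf_k\log f_k,\qquad f_k=(N-1)\frac{\langle E_k\rangle}{\sum_{k'}\langle E_{k'}\rangle},$$
which vanishes at equipartition. The average is over an ensemble in which only the modes $|k|\le k_0$ are initially excited. Corollary 4 and Jensen's inequality give, whatever the distribution of the phases,
$$s(t)\ge(N-1)\log\frac{N-1}{2k_0}-o(1)\qquad\text{for }|t|\le\exp\big(c\,\epsilon^{-4/N}\big),\quad\epsilon\to0 .$$
For $N=32$ and the two ensembles of [2], $k_0=1$ and $k_0=5$, the leading term is about $85$ and $35$. The equipartition criterion used there is $s=10^{-3}$. The equipartition time therefore exceeds every power of $1/\epsilon$.

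A chain of $n$ springs with fixed ends is the invariant subsystem $q_{-l}=-q_l$ of the ring with $N=2n$. When $n$ is a power of two, Corollary 4 thus controls each single mode energy of that chain.

The list of invariants in Theorem 3 cannot be enlarged.

**Theorem 5.** *Suppose that $G=\sum g_kI_k$ is not a linear combination of the $G_j$. Then there are $n\ge4$ and $\kappa,\tau_0>0$ such that, for $V=y^2/2+y^n$ and every small $\epsilon$, some solution satisfies*
$$|G(t)-G(0)|\ge\kappa\epsilon^2\qquad\text{at }t=\tau_0\,\epsilon^{2-n}.$$

*Proof.* By Lemma 2(c) there is a resonant, momentum-conserving $m$ with $g\cdot m\ne0$. Let $n=|m|$, and let $m^\pm$ be the positive and negative parts of $m$. By (1), the coefficient of $a^{m^+}\bar a^{m^-}$ in $f$ is a multinomial coefficient times a product of the $c_k$ and $\bar c_k$, so it is not zero. The resonant part $Z$ of $f$ therefore satisfies $\{G,Z\}\not\equiv0$. Choose $z^0$ with $h_2(z^0)=1$ and $\{G,Z\}(z^0)\ne0$, and take $a(0)=\epsilon z^0$.

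Apply Proposition 1 with $r=n-2$, $\delta=(2n)^{1-d}$ and a fixed small radius. It gives variables $b=a+O(\|a\|^2)$ in which the Hamiltonian is $h_2+Z+O(\|b\|^{n+1})$. Put $b_k=\epsilon e^{-{\rm i}\omega_kt}z_k$ and $\tau=\epsilon^{n-2}t$. Since $Z$ is resonant,
$${\rm i}\,\frac{dz_k}{d\tau}=\frac{\partial Z}{\partial\bar z_k}+O(\epsilon)$$
on bounded sets. For small $\tau_0>0$, the flow of $Z$ starting from $z^0$ changes $G$ by a nonzero amount. Gronwall's inequality completes the proof. ∎

## 5. Persistence of the packet for every $N$

For general $N$ the resonances can couple different pairs. When $3\mid N$, for example, $\omega_k+\omega_{N/3-k}=\omega_{N/3+k}$. A single conjugate energy nevertheless prevents the energy from spreading. The argument is in the spirit of Fjørtoft's use of energy and enstrophy in two-dimensional flows [9].

Let $j$ be the least odd prime not dividing $N$. By Chebyshev's estimate, $j=O(\log N)$. If $j\ge7$, then $N$ is divisible by every smaller odd prime, and Bertrand's postulate gives $N>2j$. In all cases $j\in J$.

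**Theorem 6.** *In the setting of Theorem 3, suppose that only the modes $|k|\le k_0$ are initially excited. The following hold over the times in (8).*

*(a) If $k_0\le K\le N/j$, then, with a larger absolute constant $C$,*
$$\sum_{|k|\ge K}E_k(t)\le\frac{4k_0^2}{K^2}\,\epsilon^2+C^d\epsilon^3 .$$

*(b) If $k_0=1$ and $N\ne6$, then $\sum_{|k|\ge2}E_k(t)\le C_N\epsilon^3$, with $C_N$ depending only on $N$.*

*Proof.* Put $x_k=\pi|k|/N$ and $U(x)=\sin jx/\sin x$. Then
$$G_1-\frac{G_j}{j}=\sum_k\lambda(x_k)E_k,\qquad\lambda(x)=1-\frac{U(x)}{j}=\frac2j\sum_{|l|\le(j-1)/2}\sin^2lx\ \ge0.\tag{10}$$

(a) With $B=(j^2-1)/6$, we have $\lambda(x)\le Bx^2$ for all $x$. On $[0,\pi/j]$ the inequality $|\sin y|\ge2|y|/\pi$ gives $\lambda(x)\ge4Bx^2/\pi^2$. On $[\pi/j,\pi/2]$ we have $|U|\le1/\sin x\le j/2$, so $\lambda\ge1/2$. Since $Bx_K^2\le\pi^2/6$, it follows that
$$\lambda(x_k)\ge3Bx_K^2/\pi^2\qquad\text{for all }|k|\ge K.$$
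The quantity (10) is initially at most $Bx_{k_0}^2\epsilon^2$, and it changes by at most $2C^d\epsilon^3$. Dividing by $3Bx_K^2/\pi^2$ proves (a).

(b) The sum $\sum_k(U(x_1)-U(x_k))E_k$ equals $U(x_1)G_1-G_j$ and vanishes initially. It is thus enough to show that $U(x_k)<U(x_1)$ for $|k|\ge2$.

For $j=3$ this is clear, since $U=3-4\sin^2x$. For $j\ge5$ and $N\ne6$ we have $jx_1\le3\pi/4$, so
$$U(x_1)\ge j\,\frac{\sin jx_1}{jx_1}>\frac j4.$$
The function $U$ is strictly decreasing on $(0,\pi/j]$ and nonpositive on $[\pi/j,2\pi/j]$. On $[2\pi/j,\pi/2]$ it is at most $1/\sin x\le j/4$. This proves (b). ∎

For $N=6$ one has $\omega_3=2\omega_1$. The same sum then keeps the modes $\pm2$ nearly empty, so equipartition is excluded in this case too.

## 6. A note on long chains

The threshold in Theorem 3 is exponentially small in $d$. For long-wave initial data, a threshold polynomial in $N$ is enough to reach any prescribed power of $1/\epsilon$.

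**Theorem 7.** *Given integers $k_0,A\ge1$, put $r=4(A+3)$, $K=k_0r$ and $\ell=\lfloor\sqrt{6K}\rfloor$. Suppose that*
$$N\ge2(3K)^{\ell+1},\qquad\epsilon\le N^{-8\ell-28},$$
*and that only the modes $|k|\le k_0$ are initially excited. Then, for all $k$ and $|t|\le\epsilon^{-A}$,*
$$|\mathcal E_k(t)-\mathcal E_k(0)|\le\epsilon^{5/2},\qquad E_k(t)\le32N^2\epsilon^{1+\min(|k|,K)/k_0}.$$

*Proof.* Put $\delta=N^{-2\ell-1}$ and $W=3K$.

*Small divisors.* Suppose that $\sum|k||m_k|\le W$, and set $n_k=m_k+m_{-k}$ for $1\le k\le W$. We claim that $|\omega\cdot m|\ge\delta$ unless all the $n_k$ vanish.

Since $\sum k|n_k|\le W$, at most $\ell$ of the $n_k$ are nonzero. By Vandermonde's determinant, there is a first index $i\le\ell-1$ for which the integer $\sum n_kk^{2i+1}$ is not zero. With $x=\pi/N$, Taylor's formula gives
$$|\omega\cdot m|=2\Big|\sum_kn_k\sin kx\Big|\ge\frac{2x^{2i+1}}{(2i+1)!}\Big(1-\frac{W^{2i+3}x^2}{6}\Big)\ge\frac{x^{2\ell-1}}{(2\ell)^{2\ell}}\ge\delta .$$
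Here we used $N\ge2W^{\ell+1}$ and $(2\ell)^{2\ell}\le(8W)^\ell\le8^\ell N$.

*Normal form.* Apply Proposition 1 with $\rho=N^{-2\ell-5}$ and $\eta=64\delta/N$. Its hypothesis follows from (3) and $N\ge2^{12}r$. In the new variables $b$ define
$$B_k=|b_k|^2+|b_{-k}|^2\quad(1\le k\le K),\qquad B_*=\sum_{|k|>K}|b_k|^2,$$
with weights $w(B_k)=k$ and $w(B_*)=K$. The weight $w(M)$ of a monomial is the sum of the weights of its factors.

Let $B$ be one of these quantities. Any monomial that does not commute with $B$ has $w(M)\ge2w(B)$, by momentum conservation. We claim that for monomials of $Z$ this improves to
$$w(M)\ge2w(B)+K/2.\tag{11}$$
We may assume $w(M)<5K/2$. Call a factor *high* if $|k|>K$. Then $M$ has at most two high factors, and we distinguish two cases, as is usual in normal forms for wave equations [10].

- If $M$ has at most one high factor, momentum conservation gives $\sum|k||m_k|\le3K$. The small-divisor bound then forces all $n_k=0$, so $M$ commutes with every $B$.
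- If $M$ has two high factors, the other factors have total weight less than $K/2$. Were the high factors both of type $b$ or both of type $\bar b$, we would have $|\omega\cdot m|\ge(8-\pi)K/N>\delta$. They are therefore of opposite types, and $M$ commutes with $B_*$. If $M$ does not commute with $B_k$, then $k<K/2$ and $w(M)\ge2K+k$, which gives (11).

*Drift.* Take $\theta=\epsilon^{1/(2k_0)}$ and $u=2N\sqrt\epsilon$. Then $\theta^{K/2}=\epsilon^{A+3}$ and $eu/\rho\le\epsilon^{1/4}$. By (5), $\|b(0)\|_\theta\le\sqrt{N\epsilon}$, so $B(0)\le N^2\epsilon\,\theta^{2w(B)}$. As long as $\|b\|_\theta\le u$, equations (2) and (11) give
$$|\dot B|\le\theta^{2w(B)}u^2\big(\theta^{K/2}|Z|_u+|R|_u\big)\le\theta^{2w(B)}\epsilon^{A+3}.$$
For $|t|\le\epsilon^{-A}$, each $B$ thus changes by at most $\theta^{2w(B)}\epsilon^3$. This keeps $\|b\|_\theta$ below $u$. By (5), $\|a\|_\theta\le2u$, which is the second assertion.

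For $|k|>K$ the first assertion follows from the second. For $|k|\le K$, note that $B(0)\le N^2\epsilon^2$ for every $B$, so $\|b(t)\|\le2N\epsilon$. Using (5) with $\theta=1$ gives $\|a-b\|\le4\epsilon^{7/4}$. Hence $|\mathcal E_k-\omega_kB_{|k|}|\le96N\epsilon^{11/4}$, and the first assertion follows. ∎

The exponent $8\ell+28$ is at most $54\sqrt{k_0(A+3)}$. Thus, for each large $\gamma$ and all sufficiently large $N$, a packet of amplitude $\epsilon=N^{-\gamma}$ lives for a time at least $N^{c\gamma^3/k_0}$.

For powers of two, Corollary 4 covers the finitely many values of $N$ that Theorem 7 omits. The first assertion therefore holds for all such $N$ once $\epsilon\le c(k_0,A)\,N^{-8\ell-28}$.

## 7. A note on higher dimensions

Consider scalar displacements on $(\mathbb Z/N\mathbb Z)^D$, with the potential $V$ on every bond. The frequencies satisfy $\omega_k^2=\sum_{i=1}^D4\sin^2(\pi k_i/N)$. They are algebraic integers and generate a real Galois field, whose degree we call $\Delta$.

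**Theorem 8.** *Let $N\ge10$, let $\epsilon$ be small, and suppose that only the modes $\pm e_1,\dots,\pm e_D$ are initially excited. Then the energy outside the modes $\{0,\pm1\}^D$ is at most $C\epsilon^3$ for $|t|\le\exp(c\,\epsilon^{-2/\Delta})$. The constants depend on $N$ and $D$.*

*Proof.* Cubic resonances are again absent. Indeed, equality in $\omega_{k+k'}\le\omega_k+\omega_{k'}$ would require equality in Minkowski's inequality. Some coordinate would then have both $k_i\ne0$ and $k_i'\ne0$, and in that coordinate the one-dimensional inequality is strict.

Taking the field norm gives $|\omega\cdot m|\ge(2\sqrt D|m|)^{1-\Delta}$ whenever $\omega\cdot m\ne0$. The proof of Theorem 3 therefore applies, with $\Delta$ in place of $d$, to $G_\sigma=\sum\sigma(\omega_k)I_k$ for every automorphism $\sigma$.

Take $j$ and $U$ as in Section 5, and choose $\sigma$ induced by an extension of $\zeta\mapsto\zeta^j$. Then
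$$\Big(\frac{\sigma(\omega_k)}{\omega_k}\Big)^2=\frac{\sum_iU(x_{k_i})^2\sin^2x_{k_i}}{\sum_i\sin^2x_{k_i}} .$$
Since $N\ge2j$, we have $U(x_1)\ge2j/\pi>j/2$. The bounds of Section 5 then give $|U(x_l)|<U(x_1)$ for $|l|\ge2$. Hence $|\sigma(\omega_k)|/\omega_k\le U(x_1)$, with strict inequality outside $\{0,\pm1\}^D$.

The initially excited modes share one frequency. For one choice of sign, the quantity $U(x_1)h_2\mp G_\sigma$ therefore vanishes at $t=0$. It is a nonnegative combination of the $E_k$, with positive coefficients outside $\{0,\pm1\}^D$, and it changes by $O(\epsilon^3)$. ∎

## 8. A short discussion of other results

The KAM approach of Rink [11] and of Henrici and Kappeler [12,13] gives stability for all time on sets of positive measure. It does not decide the fate of a prescribed initial condition. Their normal forms also yield Nekhoroshev estimates for odd rings and for fixed ends, under convexity conditions on the nonlinearity. Theorem 3 needs no such condition and includes even rings.

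The survey [14, §3.1] states a Nekhoroshev estimate for all $N$, with exponent $1/(2(N-1))$. It concerns the Toda actions, which equal the $I_k$ up to $O(\epsilon^3)$. For even $N$ that statement needs a restriction. Unless the quartic coefficient has the Toda value, the resonant quartic terms computed in [13] do not commute with $I_1$. The argument of Theorem 5 then changes $I_1$ by a fixed multiple of $\epsilon^2$ in a time $O(\epsilon^{-2})$. Our exponent $2/d$ is also larger: for $N=32$ it is $1/8$, against $1/62$.

The principle that Diophantine frequencies give exponentially long stability is classical [6,7,15]. Combined with [8], it already leads to a version of Corollary 4. To our knowledge, the new points are the explicit and complete family of invariants for arbitrary $N$, and the positivity that turns one of them into a bound on the spectrum.

For large $N$, persistence of the packet has been proved over particular polynomial times by Hairer and Lubich [16], Bambusi and Maspero [17], and Bambusi and Ponno [18]. These results reach higher energies than Theorem 7, which instead reaches every power of $1/\epsilon$. Extending our proof of that theorem to arbitrary initial data would require polynomial lower bounds for sums of roots of unity, an open problem [19].

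Our results have three limits. They give no upper bound on the equipartition time, and we do not prove that the exponent $2/d$ is optimal. They do not address the thermodynamic limit. Finally, they do not cover the amplitudes $0.0566\le\epsilon\le0.11$ simulated in [2]. They show that the slope measured there cannot continue as $\epsilon\to0$, in agreement with the crossovers reported in [5].

## 9. Conclusion

*i)* For every $N$, the exact resonances of all orders conserve the $\varphi(2N)/2$ conjugate energies and no other independent linear combination of the actions.

*ii)* Every small solution conserves these energies, with relative error $O(\epsilon)$, for a time $\exp(c\,\epsilon^{-2/d})$.

*iii)* For $N=16,32,64$, each pair energy is conserved to this accuracy for a time $\exp(c\,\epsilon^{-4/N})$. The law $\epsilon^{-8}$ therefore fails at small amplitude.

*iv)* The long-wave packet persists for exponentially long times for every $N$, and also in scalar lattices of higher dimension with $N\ge10$.

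*v)* In long chains, any lifetime $\epsilon^{-A}$ is reached below an amplitude threshold $N^{-O(\sqrt{k_0A})}$.
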